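\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\h}{\bm h}
\newcommand{\w}{\bm w}
\newcommand{\R}{\mathbb R}
\allowdisplaybreaks

\begin{document}

\title[A short proof for the planar MHD system]
{A short proof of global well-posedness for the planar MHD system without heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for the viscous and resistive planar MHD system with zero heat conductivity. J.~Li and M.~Li showed that it has a unique global strong solution for large data whose density is only bounded, nonnegative and integrable. We give a short and self-contained proof of their theorem. Interpolation with the conserved energy shows that all error terms in the first higher order estimate are sublinear in the dissipation of that estimate. One differential inequality, with constants independent of time, then replaces the chain of estimates in the original proof.
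\end{abstract}

\maketitle

\section{Introduction}

\subsection{The planar MHD system}
A compressible conducting fluid whose state depends on one space variable $x$, and which does not conduct heat, obeys
\begin{equation}\label{euler}
\begin{cases}
\dot\rho+\rho u_x=0,\\
\rho\dot u+\big(P+\frac{|\h|^2}{8\pi}\big)_x=\lambda u_{xx},\qquad
\rho\dot{\w}-\frac1{4\pi}\h_x=\mu\w_{xx},\\
\dot{\h}+u_x\h-\w_x=\nu\h_{xx},\\
\dot P+\gamma u_xP=(\gamma-1)\big(\lambda u_x^2+\mu|\w_x|^2+\frac{\nu}{4\pi}|\h_x|^2\big).
\end{cases}
\end{equation}
The dot is the material derivative. The unknowns are the density $\rho\ge0$, the longitudinal velocity $u\in\R$, the transverse velocity and magnetic field $\w,\h\in\R^2$, and the pressure $P\ge0$. The coefficients $\lambda,\mu,\nu>0$ and $\gamma>1$ are constants.

With heat conduction, the large data theory follows the work of Kazhikhov--Shelukhin \cite{KS} on viscous gases. For planar MHD, see Chen--Wang \cite{CW} and Wang \cite{W} on bounded domains, Fan--Huang--Li \cite{FHL} for interior vacuum, and L\"u--Shi--Xiong \cite{LSX} and Li--Liu \cite{LiLiu} on unbounded domains. These results do not cover a fluid of finite mass on the line, which necessarily has vacuum in the far field.

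Without heat conduction, Li \cite{Li} and Li--Xin \cite{LX} treated the Navier--Stokes equations with vacuum. J.~Li and M.~Li then proved global well-posedness of \eqref{euler} with finite mass, for $\nu=0$ in \cite{LL1} and for $\nu>0$ in \cite{LL2}. Our purpose is to simplify the proof of the latter result, for which we know no argument other than the original one.

\subsection{Reformulation in Lagrangian coordinates and main result}
As in \cite{LX,LL2}, label each particle by its initial position $y$, and let $J=\partial x/\partial y$ be the Jacobian of the flow map. Then $\rho=\rho_0/J$. From now on all unknowns are functions of $(y,t)$, and $\partial_t$ is taken at fixed $y$. We keep the abbreviations
\[
\partial_x:=J^{-1}\partial_y,\qquad dx:=J\,dy.
\]
Put $U=(u,\w)$, $\Lambda=\operatorname{diag}(\lambda,\mu,\mu)$, and
\[
\Phi=\Big(P+\frac{|\h|^2}{8\pi},\,-\frac{\h}{4\pi}\Big),\qquad
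S=\Lambda U_x-\Phi,\qquad
Q=\Lambda U_x\cdot U_x+\frac{\nu}{4\pi}|\h_x|^2 .
\]
Thus $S=(G,\bm F)$ collects the effective viscous flux $G$ and the transverse flux $\bm F$ of \cite{LL1}. The Lagrangian system of \cite{LL2} reads
\begin{equation}\label{mhd}
\begin{cases}
J_t=u_y,\\
\rho_0U_t=S_y\quad(\text{equivalently, }\rho U_t=S_x),\\
\h_t=\nu\h_{xx}+\w_x-u_x\h,\\
P_t=-\gamma u_xP+(\gamma-1)Q,
\end{cases}
\end{equation}
with the initial condition
\begin{equation}\label{ini}
(J,\sqrt{\rho_0}\,U,\h,P)|_{t=0}=(1,\sqrt{\rho_0}\,U_0,\h_0,P_0).
\end{equation}
We write $\|\cdot\|_p$ for the $L^p(\R)$ norm, and $L^pB$ for $L^p(0,T;B)$.

\begin{definition}[\cite{LL2}]\label{def}
A strong solution on $(0,T)$ is a quadruple $(J,U,\h,P)$ that satisfies \eqref{mhd} almost everywhere, fulfills \eqref{ini}, and has the regularity
\begin{gather*}
\inf J>0,\qquad (J-1,\h,P)\in C([0,T];H^1),\qquad \sqrt{\rho_0}\,U\in C([0,T];L^2),\\
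(J_t,U_y,\h_y)\in L^\infty L^2\cap L^2H^1,\qquad
(\sqrt{\rho_0}\,U_t,\sqrt t\,U_{yt},\h_t)\in L^2L^2,\\
P_t\in L^4L^2\cap L^{4/3}H^1 .
\end{gather*}
It is global if this holds for every $T<\infty$.
\end{definition}

\begin{theorem}[Li--Li \cite{LL2}]\label{thm}
Let $\rho_0\in L^1$ with $0\le\rho_0\le\bar\rho<\infty$, and suppose that
\[
(\sqrt{\rho_0}\,U_0,\,U_0')\in L^2,\qquad \h_0\in H^1,\qquad 0\le P_0\in L^1,\qquad P_0'\in L^2 .
\]
Then problem \eqref{mhd}--\eqref{ini} has exactly one global strong solution.
\end{theorem}

The proof in \cite{LL2} estimates in turn $\w_y$, then $\h_y$ by means of an exponential integrating factor, then $\bm F$, and then the $L^4$ norm of $\h$ by a second integrating factor. It goes on to a coupled Gr\"onwall argument for $G$, $\h_y$ and $\|P\|_\infty$. We avoid all of these steps by working with the two quantities
\begin{equation}\label{XD}
\begin{aligned}
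X&=\int\big(S\cdot\Lambda^{-1}S+|\h_x|^2+P^2\big)\,dx,\\
D^2&=1+\int\big(\rho|U_t|^2+|\h_{xx}|^2+P^3\big)\,dx .
\end{aligned}
\end{equation}
Differentiating $X$ produces the dissipation $D^2$ and errors that are at most cubic. Once the density is bounded, interpolation with the conserved energy bounds all the errors by $CD^{7/4}$. Hence
\[
X'+cD^2\le C,
\]
and no preliminary space-time estimate is needed. This is the content of Lemmas \ref{interp} and \ref{key}, and it is the new part of the argument.

Several ingredients are borrowed. Testing with the material derivative of the velocity, together with an estimate for a power of the pressure, goes back to Hoff \cite{H}. The density bound in Lemma \ref{energy} is the argument of \cite{KS} in the form given in \cite{LL1}. The damping term $-P^2/\lambda$ in the pressure equation, the final estimate of $P_x$, and the device of integrating by parts to bring in the kinetic energy appear in \cite{Li,LL1,LL2}. Bounding a velocity gradient by $\|\sqrt\rho\,U\|_2\|\sqrt\rho\,U_t\|_2$ is also familiar from decay estimates for viscous flows. The local theory, which is stated without proof in \cite{LL2}, is proved here by a standard regularization and contraction scheme, with a time weight as in \cite{Li}.

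\begin{remark}\label{rem}
(i) If $\rho_0=0$ a.e., only $U_y$ enters the problem. In that case $U$, and its uniqueness, must be understood modulo functions of $t$.

(ii) The constants in \cite{LL2} depend on the time interval. Our proof also yields the bound \eqref{uniform} below, which is uniform for large times.
\end{remark}

Section \ref{sec2} contains the local theory and the a priori estimates. They are combined in Section \ref{sec3}.

\section{Local well-posedness and a priori estimates}\label{sec2}

\subsection{Local well-posedness}
In this subsection norms refer to $dy$. Let $V$ be the space of $v\in H^1_{\rm loc}$ with
\[
\|v\|_V^2=\|\sqrt{\rho_0}\,v\|_2^2+\|v'\|_2^2<\infty .
\]
This norm controls $\sup|v|$ on every bounded interval of positive mass, so $V$ is a Hilbert space. (If $\rho_0=0$, take $V$ modulo constants.) Although $V$ need not lie in $L^2$, we may integrate by parts:
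\begin{equation}\label{ibp}
\int\sigma'v=-\int\sigma v'\qquad\text{if }\sigma\in H^1,\ v'\in L^2,\ \sigma'v\in L^1 .
\end{equation}
Indeed, $(\sigma v)'\in L^1$, so $\sigma v$ has limits at $\pm\infty$. They vanish because $\sigma\in L^2$ and $|v|\le C(1+|y|)^{1/2}$.

Put $\|g\|_Y=\|g\|_{L^\infty L^2}+\|g\|_{L^2H^1}$. The inequality $\|g\|_\infty^2\le\|g\|_2\|g'\|_2$ gives
\begin{equation}\label{prod}
\|g\|_{L^4L^\infty}\le\|g\|_Y,\qquad
\|g\tilde g\|_{L^4L^2}+\|g\tilde g\|_{L^{4/3}H^1}\le C\|g\|_Y\|\tilde g\|_Y .
\end{equation}
Velocities will be measured by
\[
[v]=\|\sqrt{\rho_0}\,v\|_{L^\infty L^2}+\|v_y\|_Y+\|(\sqrt{\rho_0}\,v_t,\sqrt t\,v_{yt})\|_{L^2L^2}.
\]
Note that $[v]<\infty$ implies $v\in H^1(\delta,T;V)$ for every $\delta>0$.

\begin{lemma}\label{linear}
Let $\alpha>0$, $T\le1$, $v_0\in V$ and $f\in H^1(0,T;L^2)\cap L^2H^1$. The problem
\[
\rho_0v_t=(\alpha v_y-f)_y,\qquad \sqrt{\rho_0}\,v|_{t=0}=\sqrt{\rho_0}\,v_0
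\]
has a unique solution with $[v]<\infty$. For a constant $C=C(\alpha,\bar\rho)$,
\[
[v]\le C\big(\|v_0\|_V+\|f(0)\|_2+\sqrt T\|f_t\|_{L^2L^2}+\|f\|_{L^2H^1}\big).
\]
\end{lemma}

\begin{proof}
Write $\sigma=\alpha v_y-f$. For $\epsilon>0$, the problem
\[
\int\big(\rho_0v_t\phi+\epsilon v_{yt}\phi'+\sigma\phi'\big)=0\quad\text{for all }\phi\in V,\qquad v(0)=v_0,
\]
is a linear ODE in $V$ with a bounded operator, by the Riesz theorem. It has a solution $v\in H^2(0,T;V)$. Let $e=\|\sqrt{\rho_0}\,v_t\|_2^2+\epsilon\|v_{yt}\|_2^2$. Taking $\phi=v_t$ in the equation and in its time derivative gives
\[
\frac12\frac{d}{dt}\|\sigma\|_2^2+\alpha e=-\int\sigma f_t,\qquad
e'+\alpha\|v_{yt}\|_2^2\le\frac1\alpha\|f_t\|_2^2 .
\]
Integrate the first relation, and $t$ times the second. This yields
\[
\sup_t\|\sigma\|_2^2+\int_0^T\big(e+t\|v_{yt}\|_2^2\big)dt\le C\big(\|\sigma(0)\|_2^2+T\|f_t\|_{L^2L^2}^2\big),
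\]
which bounds every term of $[v]$ except the one containing $v_{yy}$. It also shows that $\epsilon v_{yt}\to0$ in $L^2L^2$. A weak limit as $\epsilon\to0$ therefore solves the problem, and $\alpha v_{yy}=\rho_0v_t+f_y$ bounds the remaining term. For uniqueness, test the equation for the difference of two solutions with that difference, using \eqref{ibp}.
\end{proof}

\begin{lemma}\label{local}
Suppose $\rho_0\ge0$ and $\|\rho_0\|_\infty+\|U_0\|_V+\|(\h_0,P_0)\|_{H^1}\le N$. Then a strong solution exists on $(0,T_0)$, where $T_0>0$ depends only on $N$ and the coefficients. Any two strong solutions agree near $t=0$.
\end{lemma}

\begin{proof}
For $W=(U,\h,P)$ set
\[
\|W\|=[U]+\|\h_y\|_Y+\|(\h,P)\|_{L^\infty H^1}+\|(\h_t,P_t)\|_{L^2L^2}.
\]
Let $K\ge1$ and $T\le(2K)^{-2}$. Let $\mathcal B$ be the complete metric space of all $W$ with $\|W\|\le K$ that take the initial values \eqref{ini}. For $W\in\mathcal B$ define $J=1+\int_0^tu_y\,ds$. Then $\|J-1\|_{H^1}\le K\sqrt t\le\frac12$, so $a_k=J^{-k}-1$ satisfies
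\begin{equation}\label{ak}
\|a_k(t)\|_{H^1}\le C_K\sqrt t,\qquad \|\partial_ta_k\|_{L^4L^\infty}\le C_K\qquad(k=1,2).
\end{equation}
System \eqref{mhd} is equivalent to
\begin{equation}\label{frozen}
\rho_0U_t=(\Lambda U_y-f_1)_y,\qquad \h_t-\nu\h_{yy}=f_2,\qquad P_t=f_3,
\end{equation}
where
\begin{align*}
f_1&=\Phi-a_1\Lambda U_y,\\
f_2&=\nu a_2\h_{yy}+\tfrac\nu2(a_2)_y\h_y+(1+a_1)(\w_y-u_y\h),\\
f_3&=-\gamma(1+a_1)Pu_y+(\gamma-1)(1+a_2)\big(\Lambda U_y\cdot U_y+\tfrac\nu{4\pi}|\h_y|^2\big).
\end{align*}
By \eqref{prod}, \eqref{ak} and $H^1\subset L^\infty$,
\begin{equation}\label{fs}
\begin{gathered}
\|f_1\|_{L^2H^1}+\|f_2\|_{L^2L^2}\le C_K\sqrt T,\\
\|\partial_tf_1\|_{L^2L^2}+\|f_3\|_{L^4L^2}+\|f_3\|_{L^{4/3}H^1}\le C_K .
\end{gathered}
\end{equation}
Here the term $a_1\Lambda U_{yt}$ of $\partial_tf_1$ is controlled by $\|a_1U_{yt}\|_2\le C_K\|\sqrt t\,U_{yt}\|_2$. Also $f_1(0)=\Phi|_{t=0}$ is the same for all $W\in\mathcal B$.

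For two elements $W,\tilde W$ of $\mathcal B$, the difference $a_k-\tilde a_k$ is $J-\tilde J$ times a smooth function of $(J,\tilde J)\in[\frac12,\frac32]^2$. It therefore satisfies \eqref{ak} with $C_K\|W-\tilde W\|$ in place of $C_K$. Each $f_i$ is a polynomial in $a_1,a_2,W$ and their derivatives. Changing one factor at a time, we see that $f_i-\tilde f_i$ satisfies \eqref{fs} with the same replacement.

Let $\Gamma W$ solve the linear problems \eqref{frozen} with data \eqref{ini} and with $f_i$ computed from $W$. Apply Lemma \ref{linear} to the first problem, the usual $L^2$ estimate for the heat equation to the second, and H\"older's inequality in time to the third. We obtain
\[
\|\Gamma W\|\le K_0+C_KT^{1/4},\qquad \|\Gamma W-\Gamma\tilde W\|\le C_KT^{1/4}\|W-\tilde W\|,
\]
where $K_0$ depends only on $N$ and the coefficients. If $K\ge K_0+1$, then $\mathcal B$ contains the solution of \eqref{frozen} with all $f_i=0$, and $\Gamma$ is a contraction of $\mathcal B$ for small $T$. Take $K=K_0+1$. By \eqref{frozen} and \eqref{fs}, the fixed point has all the regularity of Definition \ref{def}.

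Finally, given two strong solutions, choose $K\ge K_0+1$ larger than both of their norms. For small $T$ both are fixed points of the same contraction, so they coincide.
\end{proof}

\subsection{A priori estimates}
Assume the hypotheses of Theorem \ref{thm}, and let $(J,U,\h,P)$ be a strong solution on $(0,T)$ for every $T<T_*$. \emph{From here on, integrals and norms refer to $dx$ and $\partial_x$ unless $dy$ is written.} At each time, $y\mapsto\int_0^yJ\,dy$ is a bi-Lipschitz change of variable, so \eqref{ibp} and $\|g\|_\infty^2\le\|g\|_2\|g_x\|_2$ remain valid. From $J_t=u_xJ$ we have
\begin{equation}\label{rules}
\frac d{dt}\int g=\int(g_t+u_xg),\qquad (g_x)_t=(g_t)_x-u_xg_x .
\end{equation}
The positive constants $c$, $C$, and those implicit in $O(\cdot)$, depend only on the coefficients, $\bar\rho$, the mass $m=\int\rho_0\,dy$, and the energy
\[
E_0=\int\Big(\frac{\rho_0|U_0|^2}2+\frac{|\h_0|^2}{8\pi}+\frac{P_0}{\gamma-1}\Big)dy .
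\]

\begin{lemma}\label{energy}
We have $P\ge0$ and $\|\sqrt\rho\,U\|_2+\|\h\|_2+\|P\|_1+\|\rho\|_\infty\le C$.
\end{lemma}

\begin{proof}
Since $(J^\gamma P)_t=(\gamma-1)J^\gamma Q\ge0$, we have $P\ge0$. Since $(JP)_t=(\gamma-1)J(Q-u_xP)$ is integrable in $(y,t)$, $P$ stays in $L^1$. By \eqref{mhd}, \eqref{ibp} and \eqref{rules},
\begin{gather*}
\frac d{dt}\int\frac{\rho|U|^2}2=\int(\Phi-\Lambda U_x)\cdot U_x,\qquad
\frac d{dt}\int\frac P{\gamma-1}=\int(Q-u_xP),\\
\frac d{dt}\int\frac{|\h|^2}{8\pi}=\int\Big(\frac{\h\cdot\w_x}{4\pi}-\frac{u_x|\h|^2}{8\pi}-\frac{\nu|\h_x|^2}{4\pi}\Big).
\end{gather*}
The right sides add up to zero, so the total energy equals $E_0$ at all times.

The first component $G$ of $S$ belongs to $H^1$ for a.e.\ $t$. Hence
\[
\lambda(\log J)_t=\lambda u_x\ge G=\int_{-\infty}^y\rho_0u_t\,dy .
\]
Integration in time gives $\lambda\log J\ge\int_{-\infty}^y\rho_0(u-u_0)\,dy\ge-2\sqrt{2mE_0}$. Thus $\rho=\rho_0/J\le C$.
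\end{proof}

Recall $X$ and $D\ge1$ from \eqref{XD}, and introduce the single majorant
\[
R=|S|+|\h_x|+|\h|+|\h|^2 .
\]
The definition of $S$ shows that
\begin{equation}\label{point}
\lambda u_x=P+O(R),\qquad \w_x=O(R),\qquad (1+|\h|)^2\le2(1+R).
\end{equation}

\begin{lemma}\label{interp}
For a.e.\ $t$,
\[
\|P\|_2^2+\|R\|_2^2+\|S_x\|_2\le CD,\qquad \|R\|_\infty\le CD^{3/4}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{energy},
\begin{gather*}
\|P\|_2^2\le\|P\|_1^{1/2}\|P\|_3^{3/2}\le CD,\qquad
\|\h_x\|_2^2\le\|\h\|_2\|\h_{xx}\|_2\le CD,\\
\|\h\|_\infty^2\le\|\h\|_2\|\h_x\|_2\le CD^{1/2},\qquad
\big\||\h|^2\big\|_2^2\le\|\h\|_\infty^2\|\h\|_2^2\le CD^{1/2}.
\end{gather*}
In particular $\|\Phi\|_2^2\le CD$. Testing $\rho U_t=S_x$ with $U$ gives
\[
\int\Lambda U_x\cdot U_x=\int\Phi\cdot U_x-\int\rho U_t\cdot U\le\|\Phi\|_2\|U_x\|_2+CD .
\]
So $\|U_x\|_2^2\le CD$, and therefore $\|S\|_2^2\le CD$. Moreover $\|S_x\|_2=\|\rho U_t\|_2\le CD$, because $\rho$ is bounded. Finally,
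\[
\|S\|_\infty^2+\|\h_x\|_\infty^2\le\|S\|_2\|S_x\|_2+\|\h_x\|_2\|\h_{xx}\|_2\le CD^{3/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{key}
The function $X$ is locally absolutely continuous on $(0,T_*)$, and
\[
X'+cD^2\le C .
\]
\end{lemma}

\begin{proof}
We differentiate the three parts of $X$ and bound every error by
\[
I=\int(1+R)(P+R)^2 .
\]
By Definition \ref{def}, $P$ and $S$ are locally $H^1$ in $t>0$ with values in $L^2$, and $U_t\in V$ for a.e.\ $t$. This justifies \eqref{dP} and \eqref{dS} below. The identity in \eqref{dh} follows by mollifying $\h$ in $y$, since $(\h_t,\h_{yy})\in L^2L^2$.

Inserting \eqref{point} into the pressure equation gives
\begin{equation}\label{Pt}
P_t=\frac{-\gamma+(\gamma-1)}\lambda P^2+O\big(R(P+R)\big)=-\frac{P^2}\lambda+O\big(R(P+R)\big).
\end{equation}
Since $u_xP^2=P^3/\lambda+O(RP^2)$, it follows that
\begin{equation}\label{dP}
\frac d{dt}\int P^2=\int(2PP_t+u_xP^2)\le-\frac1\lambda\int P^3+CI .
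\end{equation}

Next, write $\h_t=\nu\h_{xx}+\bm g$ with $\bm g=\w_x-u_x\h$. By \eqref{point}, $|\bm g|\le C(1+|\h|)(P+R)$, so $\|\bm g\|_2^2\le CI$. Hence
\begin{equation}\label{dh}
\frac d{dt}\int|\h_x|^2=-\int\big(2\h_{xx}\cdot\h_t+u_x|\h_x|^2\big)\le-\nu\|\h_{xx}\|_2^2+CI .
\end{equation}

Lastly, $S_t=\Lambda(U_t)_x-u_x\Lambda U_x-\Phi_t$ by \eqref{rules}. By \eqref{point} and \eqref{Pt},
\[
|u_x\Lambda U_x|+|\Phi_t|\le C(P+R)^2+C(1+|\h|)\big(|\h_{xx}|+|\bm g|\big).
\]
By \eqref{ibp}, $\int S\cdot(U_t)_x=-\int\rho|U_t|^2$. Using $|S|\le R$ and $\|(1+|\h|)R\|_2^2\le2I$, we obtain
\begin{equation}\label{dS}
\begin{aligned}
\frac d{dt}\int S\cdot\Lambda^{-1}S+2\int\rho|U_t|^2
&\le CI+C\int(1+|\h|)R\big(|\h_{xx}|+|\bm g|\big)\\
&\le\frac\nu2\|\h_{xx}\|_2^2+CI .
\end{aligned}
\end{equation}

Add \eqref{dP}, \eqref{dh} and \eqref{dS}, and apply Lemma \ref{interp}:
\[
X'+c(D^2-1)\le CI\le C(1+\|R\|_\infty)\big(\|P\|_2^2+\|R\|_2^2\big)\le CD^{7/4}.
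\]
Since $7/4<2$, Young's inequality completes the proof.
\end{proof}

\begin{lemma}\label{final}
If $0<t_0<T_*<\infty$, then $\|U_x\|_2+\|(\h,P)\|_{H^1}$ is bounded on $[t_0,T_*)$.
\end{lemma}

\begin{proof}
In this proof, constants $M$ may also depend on $T_*$ and on the solution at time $t_0$. By Lemma \ref{key}, $X\le M$ on $[t_0,T_*)$ and $\int_{t_0}^{T_*}D^2dt\le M$. The first bound and Lemma \ref{energy} control $\|\h\|_{H^1}$ and $\|P\|_2$, hence $\|\Phi\|_2$ and $\|U_x\|_2$. By \eqref{Pt} and Lemma \ref{interp}, $P_t\le CR^2\le CD^2$, so $0\le P\le M$.

It remains to bound $P_x$. By \eqref{mhd}, $P_t$ is a quadratic form in $Z=(P,U_x,\h_x)$. Lemma \ref{interp}, \eqref{point} and $\Lambda U_{xx}=S_x+\Phi_x$ give
\[
\|Z\|_\infty\le MD,\qquad \|Z_x\|_2\le M\big(D+\|P_x\|_2\big).
\]
Consequently
\begin{align*}
\frac d{dt}\|P_x\|_2^2=\int\big(2P_x(P_t)_x-u_xP_x^2\big)
&\le C\|Z\|_\infty\|Z_x\|_2\|P_x\|_2\\
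&\le MD^2\big(1+\|P_x\|_2^2\big),
\end{align*}
and Gr\"onwall's inequality applies.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm}]
The assumptions on $P_0$ imply $P_0\in H^1$, so Lemma \ref{local} provides a local solution.

A strong solution can be restarted at any time $t_1>0$ of its existence. Put $J_1=J(\cdot,t_1)$, use $z=\int_0^yJ_1\,dy$ as the new label, and replace $(\rho_0,J)$ by $(\rho_0/J_1,J/J_1)$. This leaves $\rho$, $\partial_x$ and $dx$ unchanged, so it preserves \eqref{mhd}, and the new Jacobian equals $1$ at time $t_1$. Since $J_1-1\in H^1$ and $\inf J_1>0$, the relabeling and its inverse preserve the spaces in Definition \ref{def}. Lemma \ref{local} thus applies from time $t_1$, with $N$ determined by
\begin{equation}\label{restart}
\Big(\|\rho\|_\infty+\|\sqrt\rho\,U\|_2+\|U_x\|_2+\|(\h,P)\|_{H^1}\Big)(t_1).
\end{equation}

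Two strong solutions agree near $t=0$ by Lemma \ref{local}. If they agree on $[0,t_1)$, they agree at $t_1$ by continuity, and restarting shows that they agree beyond $t_1$. This proves uniqueness, and gives a solution on a maximal interval $(0,T_*)$.

Suppose $T_*<\infty$. By Lemmas \ref{energy} and \ref{final}, the quantity \eqref{restart} is bounded for $t_1\in[T_*/2,T_*)$. Restarting at any such $t_1$ therefore gives a solution on $(t_1,t_1+T_0)$, with $T_0$ independent of $t_1$. Choose $t_1>T_*-T_0$. By uniqueness, the new solution coincides with the old one on $[t_1,T_*)$. Because of this overlap, the two form a strong solution on $(0,t_1+T_0)$, which contradicts maximality. Hence $T_*=\infty$.
\end{proof}

\begin{remark}
Lemma \ref{interp} gives $X\le CD$, so Lemma \ref{key} implies $X'\le C-cX^2$. Comparison with the supersolution $\sqrt{C/c}+(ct)^{-1}$ bounds $X$. Since $\|U_x\|_2^2\le C(1+X)$, we obtain
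\begin{equation}\label{uniform}
\int\big(|U_x|^2+|\h_x|^2+P^2\big)\,dx\le C\Big(1+\frac1t\Big)\qquad\text{for all }t>0,
\end{equation}
where $C$ depends only on the coefficients, $\bar\rho$, the mass and the energy.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CW}
Chen, G.-Q.; Wang, D.: \emph{Global solutions of nonlinear magnetohydrodynamics with large initial data}, J. Differential Equations \textbf{182} (2002), 344--376.

\bibitem{FHL}
Fan, J.; Huang, S.; Li, F.: \emph{Global strong solutions to the planar compressible magnetohydrodynamic equations with large initial data and vacuum}, Kinet. Relat. Models \textbf{10} (2017), 1035--1053.

\bibitem{H}
Hoff, D.: \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations \textbf{120} (1995), 215--254.

\bibitem{KS}
Kazhikhov, A. V.; Shelukhin, V. V.: \emph{Unique global solution with respect to time of initial boundary value problems for one-dimensional equations of a viscous gas}, J. Appl. Math. Mech. \textbf{41} (1977), 273--282.

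\bibitem{LiLiu}
Li, Jing; Liu, Z.: \emph{Large-time behavior for one-dimensional planar compressible magnetohydrodynamic equations on unbounded domains}, arXiv:2609.20126 (2026).

\bibitem{Li}
Li, Jinkai: \emph{Global well-posedness of non-heat conductive compressible Navier--Stokes equations in 1D}, Nonlinearity \textbf{33} (2020), 2181--2210.

\bibitem{LL1}
Li, Jinkai; Li, M.: \emph{Global strong solutions to the Cauchy problem of the planar non-resistive magnetohydrodynamic equations with large initial data}, J. Differential Equations \textbf{316} (2022), 136--157.

\bibitem{LL2}
Li, Jinkai; Li, M.: \emph{Global well-posedness of planar MHD system without heat conductivity}, arXiv:2506.18057 (2025).

\bibitem{LX}
Li, Jinkai; Xin, Z.: \emph{Entropy bounded solutions to the one-dimensional compressible Navier--Stokes equations with zero heat conduction and far field vacuum}, Adv. Math. \textbf{361} (2020), 106923.

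\bibitem{LSX}
L\"u, B.; Shi, X.; Xiong, C.: \emph{Global existence of strong solutions to the planar compressible magnetohydrodynamic equations with large initial data in unbounded domains}, Commun. Math. Sci. \textbf{19} (2021), 1655--1671.

\bibitem{W}
Wang, D.: \emph{Large solutions to the initial-boundary value problem for planar magnetohydrodynamics}, SIAM J. Appl. Math. \textbf{63} (2003), 1424--1441.

\end{thebibliography}
\end{document}
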